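\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}

\title{Counting regular multipartite hypergraphs\\ one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the asymptotic formula of Isaev, Makai
and McKay for the number of regular multipartite hypergraphs. A single
argument covers all values of the parameters and gives an explicit error bound.
\end{abstract}

\section{Introduction}

Fix disjoint sets $V_1,\ldots,V_r$ of $m$ vertices each, called
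\textit{classes}, and put $n=rm$. An \textit{$(r,r)$-graph} is a subset of
$V_1\times\cdots\times V_r$, whose elements are its \textit{edges}.
Equivalently, it is an $r$-dimensional array of zeros and ones. We write
$\deg v$ for the number of edges through a vertex~$v$, and $H_r(d,m)$ for the
number of $(r,r)$-graphs that are \textit{$d$-regular}, meaning that
$\deg v=d$ for all~$v$.

There is a natural guess for this number. Let $G$ be a uniformly random
$(r,r)$-graph with $md$ edges, and let $\calR_i$ be the event that all
degrees in $V_i$ equal~$d$. Then
\[
 H_r(d,m)=\binom{m^r}{md}\Pr(\calR_1\cap\cdots\cap\calR_r)
 \quad\text{and}\quad
 \Pr(\calR_i)=\binom{m^{r-1}}{d}^{\!m}\binom{m^r}{md}^{\!-1}.
\]
Pretending that $\calR_1,\ldots,\calR_r$ are independent leads to
\[
 \hat H_r(d,m):=\binom{m^r}{md}\prod_{i=1}^r\Pr(\calR_i)
 =\frac{\binom{m^{r-1}}{d}^{rm}}{\binom{m^r}{md}^{r-1}}.
\]

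For bipartite graphs the guess is wrong by a constant factor. The results of
McKay~\cite{McKay}, Canfield and McKay~\cite{CM}, and Liebenau and
Wormald~\cite{LWbip} combine to show that
$H_2(d,m)/\hat H_2(d,m)\to e^{-1/2}$ as $m\to\infty$ with $0<d<m$.
Isaev, Makai and McKay~\cite{IMM} proved that for $r\ge3$ the ratio tends
to~$1$ as $n\to\infty$, however $r$, $m$ and $d$ vary. We prove their theorem
in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $r\ge3$, $m\ge1$ and $0\le d\le m^{r-1}$ be integers, and put
$\eps:=\sqrt2\,r(r-1)\,m^{1-r/2}$. Then
\begin{equation}\label{eq:main}
 -\pi\eps\le\log\frac{H_r(d,m)}{\hat H_r(d,m)}\le(1+\log m)\,\eps .
\end{equation}
Moreover, as $n=rm\to\infty$, uniformly over all such $r$, $m$ and $d$,
\[
 H_r(d,m)=\bigl(1+O(n^{-1/2}\log n)\bigr)\,\hat H_r(d,m).
\]
\end{theorem}

The proof in~\cite{IMM} divides the parameters into four regimes. It uses the
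configuration model, a switching on seven edges together with a summation
lemma from~\cite{GMW}, and an $n$-dimensional saddle-point integral that is
evaluated with the theory of~\cite{IM}. The proof here has no division into
regimes and quotes no outside results. We impose the degree constraints one
vertex at a time, and show that the probability of meeting the next
constraint hardly depends on how many other classes are already regular.
Moving a single edge between two vertices gives an exact recurrence for the
distribution of the next degree. The other classes enter this recurrence only
through the expected overlap of the links of the two vertices, which we bound
by symmetry and the Cauchy--Schwarz inequality.

Several of the ingredients have a history. Comparing neighbouring degree
sequences by moving one edge is the starting point of the method of Liebenau
and Wormald~\cite{LWbip,LW}, which Kam\v{c}ev, Liebenau and
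Wormald~\cite{KLW} extended to uniform hypergraphs. We do not need their
fixed-point analysis or their concentration estimates. Instead we treat the
recurrence by Stein's method for birth--death chains, in the spirit of Brown
and Xia~\cite{BX}; see also~\cite{BCX} for perturbations of Stein identities.
The reshuffling of two links in Section~\ref{s:links} is the move used for
sampling binary matrices by Verhelst~\cite{Verhelst} and in the Curveball
algorithm~\cite{Strona}. Cook used closely related couplings to study random
regular digraphs, including their codegrees~\cite{CookDisc,CookSing}.
Finally, for $r=2$, Ordentlich and Roth~\cite{OR} obtained a one-sided
comparison with an independence estimate that holds at every density.

Section~\ref{s:main} states two lemmas and deduces Theorem~\ref{thm:main}.
The lemmas are proved in Sections~\ref{s:links} and~\ref{s:degree}.

\medskip
\noindent\textbf{Notation. }
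Throughout, $N:=m^{r-1}$ and logarithms are natural. The \textit{link} of a
vertex $v\in V_i$ is the set $L_v\subseteq\prod_{\ell\ne i}V_\ell$ obtained
by deleting $v$ from each edge through~$v$. Thus $|L_v|=\deg v\le N$.

\section{Reduction to a single vertex}\label{s:main}

If $m=1$ or $d\in\{0,N\}$, then $H_r(d,m)=\hat H_r(d,m)=1$. Also, taking
complements shows that both quantities are unchanged when $d$ is replaced by
$N-d$. We therefore assume from now on that
\[
 m\ge2\qquad\text{and}\qquad 1\le d\le N/2 .
\]

Write $V_r=\{v_1,\ldots,v_m\}$. For $0\le k\le r-1$ and $0\le j\le m-1$,
define the event
\[
 \calA_{k,j}:=\calR_1\cap\cdots\cap\calR_k\cap
 \{\deg v_\ell=d\text{ for }1\le\ell\le j\}.
\]
These events have positive probability, since $d$-regular $(r,r)$-graphs
exist: identify each class with $\mathbb{Z}_m$ and take $d$ cosets of the
subgroup of $\mathbb{Z}_m^r$ generated by $(1,\ldots,1)$. For $j\ge1$, let
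\[
 P_{k,j}:=\Pr(\deg v_j=d\mid\calA_{k,j-1}).
\]

We will compare $P_{k,j}$ with $P_{0,j}$ by means of the quantity
\[
 \Delta(a,b):=\frac{\deg a\,\deg b}{N}-|L_a\cap L_b|,
\]
defined for distinct $a,b\in V_r$. It measures how much less the two links
overlap than independent random sets of the same sizes would on average.

\begin{lemma}\label{L:links}
Let $0\le k\le r-1$, and let $\calA=\calR_1\cap\cdots\cap\calR_k\cap\calC$
have positive probability, where the event $\calC$ is determined by the
degrees in~$V_r$. Let $\Pi$ be a nonempty set of ordered pairs of distinct
vertices of~$V_r$, and choose $(a,b)\in\Pi$ uniformly and independently
of~$G$. Then
\[
 0\le\E[\Delta(a,b)\mid\calA]\le
 k\,\biggl(\frac{2\E[\deg a\,\deg b\mid\calA]}{|\Pi|\,m^{r-2}}\biggr)^{\!1/2}.
\]
\end{lemma}

\begin{lemma}\label{L:step}
Let $\eta:=\sqrt8\,m^{1-r/2}$. For $0\le k\le r-1$ and $1\le j\le m-1$,
\[
 -\frac{k\eta}{\sqrt{j(m-j)}}\le\log\frac{P_{k,j}}{P_{0,j}}
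 \le\frac{k\eta}{m-j}.
\]
\end{lemma}

Lemma~\ref{L:links} is used to prove Lemma~\ref{L:step}, from which the
theorem follows by summation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The degrees in $V_r$ sum to $md$, so the last of them equals $d$ whenever the
others do. By the symmetry between the classes, for $0\le k\le r-1$ we have
\[
 \Pr(\calR_{k+1}\mid\calR_1\cap\cdots\cap\calR_k)
 =\Pr(\calR_r\mid\calR_1\cap\cdots\cap\calR_k)=\prod_{j=1}^{m-1}P_{k,j}.
\]
In particular $\Pr(\calR_i)=\prod_jP_{0,j}$ for every $i$, and so
\[
 \frac{H_r(d,m)}{\hat H_r(d,m)}
 =\prod_{k=0}^{r-1}\,\prod_{j=1}^{m-1}\frac{P_{k,j}}{P_{0,j}}.
\]
Now \eqref{eq:main} follows from Lemma~\ref{L:step}, because
$\sum_{k=0}^{r-1}k\eta=\eps$,
\[
 \sum_{j=1}^{m-1}\frac1{m-j}\le1+\log m,
 \quad\text{and}\quad
 \sum_{j=1}^{m-1}\frac1{\sqrt{j(m-j)}}\le\int_0^m\frac{dx}{\sqrt{x(m-x)}}=\pi .
\]
The last inequality holds since the integrand is convex. Finally, $m\ge2$ and
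$r\ge3$ give
\[
 \eps\le\sqrt2\,r^2\,2^{-(r-3)/2}m^{-1/2}
 =4r^{5/2}\,2^{-r/2}\,n^{-1/2}=O(n^{-1/2}),
\]
which yields the second assertion.
\end{proof}

\section{The overlap of two links}\label{s:links}

Both terms of $\Delta(a,b)$ count pairs consisting of an edge through $a$ and
an edge through~$b$. In one term the other coordinates of the two edges are
arbitrary, and in the other they must agree. We pass between the two terms by
releasing one coordinate at a time.

\begin{proof}[Proof of Lemma~\ref{L:links}]
All probabilities in this proof are conditional on~$\calA$. Choose $x$ and
$y$ uniformly from $V_1\times\cdots\times V_{r-1}$, independently of each
other and of $(G,a,b)$. For $0\le i\le r-1$, let $c_i$ be the probability that
\begin{equation}\label{eq:tuples}
 (x_1,\ldots,x_{r-1},a)\quad\text{and}\quad
 (y_1,\ldots,y_i,x_{i+1},\ldots,x_{r-1},b)
\end{equation}
are both edges of~$G$. Then $c_0=\E|L_a\cap L_b|/N$ and
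$c_{r-1}=\E[\deg a\,\deg b]/N^2$, so
\[
 \E\Delta(a,b)=N(c_{r-1}-c_0).
\]
Put $\delta:=1/(|\Pi|\,m^{r-2})$. We will show that
\begin{equation}\label{eq:increment}
 0\le c_i-c_{i-1}\le\sqrt{2\delta c_i}\quad(1\le i\le k),
 \qquad c_i=c_{i-1}\quad(k<i\le r-1).
\end{equation}
This gives $c_i\le c_{r-1}$ for all $i$, and hence
$0\le c_{r-1}-c_0\le k\sqrt{2\delta c_{r-1}}$, which is the lemma.

Fix $1\le i\le r-1$ and distinct vertices $u,w\in V_i$. Let $e$ and $f$ be
the two tuples in~\eqref{eq:tuples} with their $i$th coordinates deleted.
Note that $e\ne f$, since $a\ne b$. Define
\[
 \alpha:=\Pr(e\in L_u,\,f\in L_u)\qquad\text{and}\qquad
 \alpha':=\Pr(e\in L_u,\,f\in L_w).
\]
The distribution of $G$ is invariant under permutations of $V_i$, and
$(x_i,y_i)$ is independent of $(G,e,f)$. Therefore
\begin{equation}\label{eq:alpha}
 c_{i-1}=\alpha\qquad\text{and}\qquad
 c_i=\frac1m\,\alpha+\frac{m-1}m\,\alpha'.
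\end{equation}
Let $\xi:=\mathbf{1}_{L_u}-\mathbf{1}_{L_w}$. This function equals $\pm1$ on
the symmetric difference $D:=L_u\mathbin{\triangle}L_w$ and vanishes
elsewhere. By the same invariance,
\begin{equation}\label{eq:xi}
 \E[\xi(e)\xi(f)]=2(\alpha-\alpha')\qquad\text{and}\qquad
 \Pr(e,f\in D)\le2(\alpha+\alpha').
\end{equation}

Now condition on $e$, $f$, $D$, $L_u\cap L_w$, and the set of edges that
avoid $u$ and~$w$. All that remains random in $G$ is the choice of the signs
$\xi(z)$ for $z\in D$. These signs affect neither the number of edges nor any
degree other than those of $u$ and~$w$, while $\deg u+\deg w$ is fixed and
$\deg u-\deg w=\sum_{z\in D}\xi(z)$.

If $i>k$, then $\calA$ places no restriction on the signs, so they are
independent and uniform. Thus $\E[\xi(e)\xi(f)]=0$, and $c_i=c_{i-1}$ by
\eqref{eq:alpha} and~\eqref{eq:xi}.

If $i\le k$, then the signs are uniform subject to having sum zero. By
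symmetry, the product of any two of them has mean $-1/(|D|-1)$. Let
$Y:=\Pr(e,f\in D\mid G)$ and $Z:=Y/(|D|-1)$, with $Z:=0$ when $|D|<2$. Then
\eqref{eq:xi} gives
\[
 2(\alpha'-\alpha)=\E Z\ge0 .
\]
The pair $(e,f)$ is independent of $G$, and it determines $(a,b)$ and $r-2$
coordinates of~$x$. So it takes each value with probability at most~$\delta$.
It follows that $Y\le\delta\,|D|\,(|D|-1)$, and hence that $Z^2\le2\delta Y$.
Also $\E Y\le2(\alpha+\alpha')\le4c_i$ by \eqref{eq:alpha} and~\eqref{eq:xi},
since $\alpha'\ge\alpha$ and $m\ge2$. The Cauchy--Schwarz inequality now gives
\[
 0\le c_i-c_{i-1}\le\alpha'-\alpha=\tfrac12\E Z
 \le\tfrac12\sqrt{2\delta\E Y}\le\sqrt{2\delta c_i}\,,
\]
which completes the proof of~\eqref{eq:increment}.
\end{proof}

\section{The degree of the next vertex}\label{s:degree}

We will see that the distribution of $\deg v_j$ given $\calA_{k,j-1}$
satisfies the balance equations of a birth--death chain. The only effect of
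the $k$ regular classes is to add, at each state, the same nonnegative amount
to the birth rate and to the death rate. We first bound the effect of such a
change.

\subsection{Perturbed balance equations}

\begin{lemma}\label{L:balance}
Let $0<d<M$ be integers, and suppose that
\[
 \lambda_0\ge\cdots\ge\lambda_M\ge0,\qquad 0\le\mu_0\le\cdots\le\mu_M,
 \qquad\lambda_d=\mu_d=s>0 .
\]
Then there is $C>0$, depending only on these data, with the following
property. If a probability distribution $(p_0,\ldots,p_M)$ and numbers
$\beta_0,\ldots,\beta_M\ge0$ satisfy
\begin{equation}\label{eq:balance}
 p_t(\lambda_t+\beta_t)=p_{t+1}(\mu_{t+1}+\beta_{t+1})\qquad(0\le t<M),
\end{equation}
then
\[
 1\le C\,p_d\Bigl(1+\frac{\beta_d}s\Bigr)\le1+\frac1s\sum_{t=0}^Mp_t\beta_t .
\]
\end{lemma}

\begin{proof}
Define $g_{M+1}:=0$ and $g_t:=(1+\lambda_tg_{t+1})/\mu_t$ for
$t=M,\ldots,d+1$. Downward induction, using the monotonicity of $\lambda_t$
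and $\mu_t$, shows that $g_t\ge g_{t+1}\ge0$. For these $t$ we have
$\mu_t\ge s\ge\lambda_t$, so
$\mu_t(g_t-g_{t+1})=1-(\mu_t-\lambda_t)g_{t+1}\le1$. Hence
\[
 0\le g_t-g_{t+1}\le1/s\qquad(d<t\le M).
\]
Put $F_t:=p_t(\lambda_t+\beta_t)g_{t+1}$ for $d\le t\le M$, so that $F_M=0$.
For $d<t\le M$, equation~\eqref{eq:balance} gives
\[
 F_{t-1}-F_t=p_t\bigl((\mu_t+\beta_t)g_t-(\lambda_t+\beta_t)g_{t+1}\bigr)
 =p_t\bigl(1+\beta_t(g_t-g_{t+1})\bigr).
\]
Summing over these $t$, we obtain
\[
 \sum_{t>d}p_t\le p_d(s+\beta_d)\,g_{d+1}\le\sum_{t>d}p_t(1+\beta_t/s).
\]
The hypotheses are preserved if we reverse the order of the indices and
exchange $\lambda$ with~$\mu$. So there is also $g'>0$, depending only on the
given data, such that
\[
 \sum_{t<d}p_t\le p_d(s+\beta_d)\,g'\le\sum_{t<d}p_t(1+\beta_t/s).
\]
Add the last two displays, and add $p_d(1+\beta_d/s)$ throughout. This proves
the lemma with $C:=1+s(g_{d+1}+g')$.
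\end{proof}

\subsection{Proof of Lemma~\ref{L:step}}

Condition on $\calA_{k,j-1}$ and put $h:=m-j+1\ge2$. The $h$ vertices
$v_j,\ldots,v_m$ have total degree $hd$, and the distribution of $G$ is
invariant under permuting them. In particular $\deg v_j\le M:=\min\{N,hd\}$,
where $0<d<M$. For $0\le t\le M$, let $\E_t$ denote expectation given
$\calA_{k,j-1}$ and $\deg v_j=t$, and define
\[
 p_t:=\Pr(\deg v_j=t\mid\calA_{k,j-1}),\qquad
 \beta_t:=\E_t\Delta(v_j,v_m),\qquad
 q_t:=\frac{hd-t}{h-1}.
\]
If $p_t=0$, we take all expectations $\E_t$ to be zero. Note that
$p_d=P_{k,j}$. Lemma~\ref{L:links} with $\Pi=\{(v_j,v_m)\}$ shows that
$\beta_t\ge0$ for all $t$, with equality when $k=0$.

For $x\in L_{v_m}\setminus L_{v_j}$, replace the edge $(x,v_m)$ by $(x,v_j)$.
This raises $\deg v_j$ by one and preserves $\calA_{k,j-1}$. The reverse moves
correspond to the elements of $L_{v_j}\setminus L_{v_m}$ in the new
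hypergraph. Counting the moves in two ways gives
\begin{equation}\label{eq:moves}
 p_t\,\E_t|L_{v_m}\setminus L_{v_j}|
 =p_{t+1}\,\E_{t+1}|L_{v_j}\setminus L_{v_m}|\qquad(0\le t<M).
\end{equation}
If $p_t>0$, then $\E_t\deg v_m=q_t$ by symmetry, so
$\E_t|L_{v_j}\cap L_{v_m}|=tq_t/N-\beta_t$. Thus \eqref{eq:moves} is
exactly~\eqref{eq:balance} with
\[
 \lambda_t:=q_t(1-t/N)\qquad\text{and}\qquad\mu_t:=t(1-q_t/N).
\]
For $0\le t\le M$, the sequence $q_t$ is decreasing and
$0\le q_t\le2d\le N$. Hence $\lambda_t$ and $\mu_t$ are nonnegative,
$\lambda_t$ is nonincreasing and $\mu_t$ is nondecreasing. Since $q_d=d$,
\[
 \lambda_d=\mu_d=s:=d(1-d/N)\ge d/2 .
\]
So Lemma~\ref{L:balance} applies, and its constant $C$ does not depend
on~$k$. Taking $k=0$, where every $\beta_t$ vanishes, shows that
$C=1/P_{0,j}$. For general $k$, taking logarithms and using $\log(1+z)\le z$,
we deduce that
\begin{equation}\label{eq:compare}
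 -\frac2d\,\beta_d\le\log\frac{P_{k,j}}{P_{0,j}}
 \le\frac2d\sum_{t=0}^Mp_t\beta_t .
\end{equation}

It remains to bound the two sides of~\eqref{eq:compare} by
Lemma~\ref{L:links}. In each case we take $\Pi$ to be a set of pairs that are
equivalent to $(v_j,v_m)$ under the symmetries of the conditioning event.

Given $\calA_{k,j}$, take
$\Pi=\{v_1,\ldots,v_j\}\times\{v_{j+1},\ldots,v_m\}$. The average of
$\deg a\,\deg b$ over these $j(m-j)$ pairs is $d^2$, so
\[
 \beta_d=\E[\Delta(v_j,v_m)\mid\calA_{k,j}]
 \le k\,\biggl(\frac{2d^2}{j(m-j)\,m^{r-2}}\biggr)^{\!1/2}
 =\frac d2\cdot\frac{k\eta}{\sqrt{j(m-j)}}.
\]

Given $\calA_{k,j-1}$, let $\Pi$ consist of the $h(h-1)\ge(m-j)^2$ ordered
pairs of distinct vertices among $v_j,\ldots,v_m$. The sum of
$\deg a\,\deg b$ over these pairs is
$(hd)^2-\sum_{\ell=j}^m(\deg v_\ell)^2\le h(h-1)d^2$, so
\[
 \sum_{t=0}^Mp_t\beta_t=\E[\Delta(v_j,v_m)\mid\calA_{k,j-1}]
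 \le k\,\biggl(\frac{2d^2}{h(h-1)\,m^{r-2}}\biggr)^{\!1/2}
 \le\frac d2\cdot\frac{k\eta}{m-j}.
\]
Substituting these two bounds into~\eqref{eq:compare} proves
Lemma~\ref{L:step}.\qed

\end{document}
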